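\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\bv}{\boldsymbol}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Hxy}{H^{(k+1)}(x,\bv y,2\bv y)}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Localized factorizations: a short proof]{A short proof of the estimate for\\ localized factorizations of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koukoulopoulos's theorem on the number of integers $n\le x$ having a divisor $d_1\cdots d_k$ with $y_i<d_i\le 2y_i$ for each $i$. Ford's case $k=1$ is covered by the same argument. The proof uses no sieve estimates and no estimates for order statistics. It assumes only Stirling's formula and classical facts about primes.
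\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge1$, and let $A_{k+1}(N)$ be the number of distinct products of $k+1$ positive integers not exceeding $N$. Estimating $A_2(N)$ is the multiplication table problem of Erd\H os \cite{Er}. For every $k$, the problem reduces to the study of
\[
\Hxy=\bigl|\{n\le x:\ d_1\cdots d_k\mid n\text{ for some integers }d_i\in(y_i,2y_i]\}\bigr|.
\]
After work of Erd\H os and of Tenenbaum \cite{Ten}, the order of magnitude of this function was found by Ford \cite{F1,F2} for $k=1$. Koukoulopoulos \cite{K1} found it for $k\ge2$ when the numbers $\log y_i$ are comparable. To state the result, put
\[
\rho=(k+1)^{1/k},\qquad Q(u)=u\log u-u+1,\qquad
E(z)=\frac1{(\log z)^{Q(1/\log\rho)}(\log\log z)^{3/2}}.
\]

\begin{thm}\label{main}
Let $k\ge1$ and $0<\delta\le1$. Suppose that $3\le y_1\le\cdots\le y_k$ and $2^{k+1}y_1\cdots y_k\le x/y_1^\delta$. Then
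\[
\Hxy\ll_{k,\delta}\Bigl(\frac{\log y_k}{\log y_1}\Bigr)^{k}xE(y_1).
\]
If also $y_k\le y_1^c$ for some $c\ge1$, then $\Hxy\asymp_{k,\delta,c}xE(y_1)$.
\end{thm}

This contains Theorem 1 of \cite{K1}, where the upper bound has exponent $k+1$ in place of $k$. Our purpose is to give a simpler proof of that theorem. We do not consider its weighted variant \cite[Theorem 2]{K1}, or the finer bounds of \cite{K2} for parameters of very different sizes. As in \cite{K1}, the size of the multiplication table follows.

\begin{cor}
For $N\ge3$ we have $A_{k+1}(N)\asymp_k N^{k+1}E(N)$.
\end{cor}

\begin{proof}
Let $N$ be large. For the lower bound take $y_i=N/2$, $x=N^{k+1}/2^k$ and $\delta=1/2$. For the upper bound, discard the $O_k(N^{k+1/2})$ products with a factor below $\sqrt N$. Place the first $k$ factors in intervals $(y_i,2y_i]$ with $y_i=N/2^{m_i}$, $m_i\ge1$, apply Theorem \ref{main} with $x=2^kNy_1\cdots y_k$ and $\delta=1$, and sum over the $m_i$.
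\end{proof}

\medskip

{\bf Heuristic argument.} The following picture is due in substance to Ford, and serves only as motivation. Divide the primes up to $y_1$ into $v\approx\log\log y_1/\log\rho$ ranges, with $\log p\asymp\rho^j$ in the $j$th. Suppose that an integer has $\xi_j$ prime factors in the $j$th range, and put $W_j=\xi_1+\cdots+\xi_j-j$. The first $j$ ranges produce $(k+1)^{j+W_j}$ points $(\log d_1,\dots,\log d_k)$ in a cube of volume about $\rho^{jk}=(k+1)^j$. If some $W_j$ is large, most of these points are wasted. If $-W_v$ is large, there are too few points in the end. So we want $W_j\le O(1)$ for all $j$, and $W_v=O(1)$. Raising the mean of the $\xi_j$ from $\log\rho$ to $1$ costs a factor $(\log y_1)^{-Q(1/\log\rho)}$, and the walk then has the desired shape with probability about $v^{-3/2}$.

\medskip

We keep Ford's strategy of comparing $H^{(k+1)}$ with an average of the volume occupied by these points. In \cite{K1} this strategy involves three long arguments, which we replace as follows.

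First, the upper bound in the comparison \cite[Lemmas 2.2, 4.1 and 4.2]{K1} is obtained by passing to squarefree integers, ordering the factors by their largest prime divisors, sieving, and then removing the resulting weights. We instead apply Chebyshev's identity $\log d=\sum_{q\mid d}\Lambda(q)$ to all $k+1$ factors at once (Lemma \ref{upper-local}). The use of this identity on a single factor is familiar from mean values of multiplicative functions \cite[Chapter 0]{HT}.

Second, the lower bound requires a fractional moment, because the second moment is too large when $k>3$. This idea is due to Koukoulopoulos, who implements it by solving triangular systems of inequalities and enumerating systems of sets \cite[Lemmas 3.5--3.8]{K1}. We use a recursion that removes one prime at a time (Lemma \ref{spread}). The convexity inequality behind it is the counterpart of \cite[Lemma 3.7]{K1}.

Third, the factor $(\log\log y_1)^{-3/2}$ is obtained in \cite[Section 5]{K1} from Ford's estimates for uniform order statistics and for their clustering. We obtain it, in both directions, from the ballot theorem. Ford \cite{F2} already used the closely related cycle lemma for the lower bound when $k=1$. Splitting a walk at its extremum, as we do for the upper bound, is standard in fluctuation theory; see for example \cite{ABKV}.

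Poisson models were used for the analogous questions about permutations by Eberhard, Ford and Green \cite{EFG} and, in higher dimensions, by Eberhard, Ford and Koukoulopoulos \cite{EFK}, who follow the outline of \cite{K1}. The change of measure and the walk used below appear for $k=1$ in the work of Green and Sawhney \cite{GS}, who prove an asymptotic formula in the permutation setting. The sieve reduction and order statistics are still used in the recent paper \cite{FGP}. No result from any of these works is assumed here.

\section{Preliminary results}

{\bf Notation.} Implied constants may depend on $k$; any other dependence is shown by a subscript. We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, with $P^+(1)=1$ and $P^-(1)=\infty$. The number of prime factors counted with multiplicity is $\Omega(n)$, and $\tau_{k+1}(n)\le(k+1)^{\Omega(n)}$ is the number of $k$-tuples with $d_1\cdots d_k\mid n$. Put $\alpha=\log\rho$. Since $k/(k+1)<\log(k+1)<k$,
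\begin{equation}\label{alpha}
\frac1{k+1}<\alpha<1.
\end{equation}
We use the prime number theorem, Mertens' estimates, and the bounds
\begin{equation}\label{cheb}
\sum_{q\le t}\Lambda(q)\ll t\quad(t>0),\qquad
\sum_{\log q\in I}\frac{\Lambda(q)}q\ll1\quad(I\text{ an interval of length at most }2k).
\end{equation}

\medskip

The \emph{cell} of $\bv d\in\mathbb N^k$ is the vector $(\lfloor3\log d_1\rfloor,\dots,\lfloor3\log d_k\rfloor)$. Let $\cL(a)$ be the set of cells of those $\bv d$ with $d_1\cdots d_k\mid a$, and put
\[
L(a)=|\cL(a)|,\qquad S(z)=\sum_{P^+(a)\le z}\frac{L(a)}a.
\]
The series converges, because $L(a)\le\tau_{k+1}(a)$. For all positive integers $a$ and $b$,
\begin{equation}\label{L}
L(a)\le(1+3\log a)^k\qquad\text{and}\qquad L(ab)\le2^k\tau_{k+1}(b)L(a).
\end{equation}
The first bound is clear. For the second, if $d_1\cdots d_k\mid ab$, we can write $d_i=e_if_i$ with $e_1\cdots e_k\mid a$ and $f_1\cdots f_k\mid b$. The cell of $\bv d$ is then the sum of the cells of $\bv e$ and $\bv f$ and a vector in $\{0,1\}^k$.

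We next express $S(z)$ through a random walk. Cut $(0,\infty)$ into consecutive intervals $J_2,J_3,J_5,\dots$, where $J_p$ has length $1/(\alpha p)$, and put $p(t)=p$ for $t\in J_p$. Mertens' estimate gives $\alpha t=\log\log p(t)+O(1)$, that is,
\begin{equation}\label{size}
\log p(t)\asymp\rho^t.
\end{equation}
Let $\xi_1,\xi_2,\dots$ be independent Poisson variables of mean $1$. For each $j$, choose $\xi_j$ independent uniform points in $(j-1,j]$. Together these form a Poisson process of rate $1$. For an integer $v\ge0$, let $\fa_v$ be the product of $p(t)$ over the chosen points $t\le v$, and set
\[
W_v=\xi_1+\cdots+\xi_v-v=\Omega(\fa_v)-v,\qquad T_v=\E\bigl[\alpha^{W_v}L(\fa_v)\bigr].
\]
We shall prove that $T_v\asymp(k+1)^vv^{-3/2}$. The next lemma converts this into the estimate $S(z)\asymp(\log z)^{k+1}E(z)$.

\begin{lemma}\label{model}
Let $z$ be large, and let $v$ be the largest integer with $p(v)\le z$. Then
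\[
(e\alpha)^vT_v\le S(z)\ll(e\alpha)^{v+1}T_{v+1}
\qquad\text{and}\qquad
\frac{(e\alpha(k+1))^v}{v^{3/2}}\asymp(\log z)^{k+1}E(z).
\]
\end{lemma}

\begin{proof}
The exponents of the primes in $\fa_v$ are independent Poisson variables. Their means are $\mu_p=|J_p\cap(0,v]|$, which add up to $v$. Hence
\[
(e\alpha)^vT_v=\sum_aL(a)\prod_{p^\nu\|a}\frac{(\alpha\mu_p)^\nu}{\nu!}.
\]
Here $\alpha\mu_p\le1/p$, with equality for $p<p(v)$, and $\mu_p=0$ for $p>p(v)$. This gives $(e\alpha)^vT_v\le S(z)$. The same formula for $v+1$ shows that $(e\alpha)^{v+1}T_{v+1}$ is at least the contribution of squarefree integers to $S(z)$. That contribution is $\gg S(z)$: write each integer as a squarefree number times a square $m^2$, and use \eqref{L} and the convergence of $\sum_m\tau_{k+1}(m^2)/m^2$.

Finally, $\rho^v\asymp\log z$ by \eqref{size}, and $e\alpha(k+1)=\rho^{k+1-Q(1/\alpha)}$.
\end{proof}

For integers $v,u,w\ge0$, let $\cE_v(u,w)$ be the event that $W_j\le u$ for $0\le j\le v$ and $W_v=u-w$. Denote its probability by $F_v(u,w)$. The following lemma is proved in Section \ref{ballot}.

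\begin{lemma}\label{walk}
We have $F_v(u,w)\ll(u+1)^2(w+1)(v+1)^{-3/2}$ and $F_v(0,0)\gg(v+1)^{-3/2}$.
\end{lemma}

We use it together with the elementary bound
\begin{equation}\label{conv}
\sum_{j=0}^v(j+1)^{-3/2}(v-j+1)^{-3/2}\ll(v+1)^{-3/2}.
\end{equation}

\section{Lower bounds}

In this section and the next we write $y=y_1$ and assume that $y$ is large in terms of $k$ and $\delta$. This is no loss. For bounded $y$ the upper bound follows from $\Hxy\le x$. For the lower bound, $y_k\le y^c$ is then bounded too, and we count the multiples of $\lfloor2y_1\rfloor\cdots\lfloor2y_k\rfloor$.

The first step follows the construction in \cite{F2,K1}.

\begin{lemma}\label{lower-local}
There is $\eta=\eta(k,\delta)>0$ such that $\Hxy\gg xS(y^\eta)/(\log y_k)^{k+1}$.
\end{lemma}

\begin{proof}
Put $z=y^\eta$. By \eqref{L} and the identity $\log a=\sum_{q\mid a}\Lambda(q)$,
\[
\sum_{P^+(a)\le z}\frac{L(a)\log a}a\le2^kS(z)\sum_{P^+(q)\le z}\frac{\Lambda(q)\tau_{k+1}(q)}q\ll S(z)\log z.
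\]
So if $\eta\le\delta/4$ is small enough, the integers $a\le y^{\delta/2}$ contribute at least half of $S(z)$.

Take such an $a$, with $P^+(a)\le z$, a cell $\bv h\in\cL(a)$, and primes
\[
p_i\in\bigl(y_ie^{-h_i/3},\,y_ie^{(1-h_i)/3}\bigr]\qquad(1\le i\le k).
\]
If $d_1\cdots d_k\mid a$ and $\bv d$ has cell $\bv h$, then $y_i<p_id_i<e^{2/3}y_i<2y_i$. Thus every multiple of $ap_1\cdots p_k$ up to $x$ is counted by $\Hxy$. The interval for $p_i$ lies in $(\sqrt y,2y_i]$, so the sum of $1/p_i$ over it is $\gg1/\log y_k$.

Let $X=x/(ap_1\cdots p_k)$, so that $X\ge y^{\delta/2}$. Consider the integers $b=mp_0$, where $m\le X^{1/3}$, $P^-(m)>2y_k$, and $p_0$ is a prime in $(\sqrt X,X/m]$. They are distinct, and their number is
\[
\gg\frac X{\log X}\sum_{\substack{m\le X^{1/3}\\P^-(m)>2y_k}}\frac1m
\ge\frac X{\log X}\prod_{p\le2y_k}\Bigl(1-\frac1p\Bigr)\sum_{l\le X^{1/3}}\frac1l
\gg\frac X{\log y_k}.
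\]
All prime factors of $p_1\cdots p_kb$ exceed $z$, and at most $k+1$ of them are at most $2y_k$. Therefore $n=ap_1\cdots p_kb$ determines $a$ and leaves at most $(k+1)^k$ choices for $(p_1,\dots,p_k)$. These in turn determine $\bv h$ and $b$. Summing over $b$, the $p_i$, $\bv h$ and $a$ proves the lemma.
\end{proof}

Let $K=\{0,1,\dots,k\}$. For a partition $\pi$ of $K$ into blocks $B$, put $r(\pi)=\sum_{B\in\pi}(|B|-1)$. Merging two blocks increases $r(\pi)$ by $1$.

\begin{lemma}\label{convex}
There is $\epsilon=\epsilon(k)\in(0,1]$ such that every partition $\pi$ of $K$ satisfies
\[
\frac1{k+1}\sum_{B\in\pi}|B|^{1+\epsilon}\le\rho^{\epsilon r(\pi)}.
\]
\end{lemma}

\begin{proof}
Equality holds for all $\epsilon$ if $\pi$ has one block or consists of singletons. For any other $\pi$, both sides equal $1$ at $\epsilon=0$, and the left side has strictly smaller derivative there. Indeed, strict convexity gives $t\log t\le(k+1)\alpha(t-1)$ on $[1,k+1]$, with equality only at the endpoints. Since there are finitely many partitions, any small enough $\epsilon$ works.
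\end{proof}

We fix this $\epsilon$. The next lemma is the main step of the lower bound.

\begin{lemma}\label{spread}
Let $p_1,\dots,p_v$ be independent random primes. Suppose that $\Prob(\log p_i\in I)\le\kappa_i$ for every closed interval $I$ of length $2k$. Then
\[
\E L(p_1\cdots p_v)\ge(k+1)^v\exp\Bigl\{-\frac k\epsilon\sum_{i=1}^v(\rho^i\kappa_i)^\epsilon\Bigr\}.
\]
\end{lemma}

\begin{proof}
We regard $\chi\in K^i$ as an assignment of $p_1,\dots,p_i$ to $k+1$ factors. For $\chi,\chi'\in K^i$ and $U\subset K$, put
\[
\Delta_U=\sum_{l=1}^i\bigl(1_U(\chi_l)-1_U(\chi'_l)\bigr)\log p_l.
\]
Call $\chi$ and $\chi'$ \emph{$\pi$-close} if $|\Delta_U|\le k$ whenever $U$ is a union of blocks of $\pi$. Define
\[
N_i(\pi,\chi)=\sum_{\chi'\in K^i}\Prob(\chi\text{ and }\chi'\text{ are }\pi\text{-close}),\qquad
M_i=\max_\pi\ \rho^{-\epsilon ir(\pi)}\Av_{\chi\in K^i}N_i(\pi,\chi)^\epsilon,
\]
where $\Av$ is the uniform average. In particular, $M_0=1$.

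Fix $i\ge1$, $\pi$ and $\chi\in K^i$. Let $B$ be the block containing $\chi_i$, and let a bar denote deletion of the last coordinate. Suppose that $\chi$ and $\chi'$ are $\pi$-close, and put $s=\chi'_i$.

If $s\in B$, then $p_i$ does not occur in any of the relevant $\Delta_U$, so $\bar\chi$ and $\bar\chi'$ are $\pi$-close. If $s\notin B$, let $\pi_s$ be obtained by merging $B$ with the block of $s$. Then $p_i$ does not occur in $\Delta_U$ when $U$ is a union of blocks of $\pi_s$, so $\bar\chi$ and $\bar\chi'$ are $\pi_s$-close. This last event depends only on $p_1,\dots,p_{i-1}$. Given these primes, the condition $|\Delta_B|\le k$ confines $\log p_i$ to an interval of length $2k$. Hence
\begin{equation}\label{rec}
N_i(\pi,\chi)\le|B|\,N_{i-1}(\pi,\bar\chi)+\kappa_i\sum_{s\notin B}N_{i-1}(\pi_s,\bar\chi).
\end{equation}

Raise \eqref{rec} to the power $\epsilon$, using the subadditivity of $t^\epsilon$. Since $B$ and the $\pi_s$ depend only on $\chi_i$, we may average first over $\bar\chi$ and then over $\chi_i$. With $r=r(\pi)$, the average of $|B|^\epsilon$ is at most $\rho^{\epsilon r}$ by Lemma \ref{convex}. Thus
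\[
\Av_{\chi\in K^i}N_i(\pi,\chi)^\epsilon
\le\bigl(\rho^{\epsilon r}\rho^{\epsilon(i-1)r}+k\kappa_i^\epsilon\rho^{\epsilon(i-1)(r+1)}\bigr)M_{i-1}.
\]
It follows that $M_i\le(1+k(\rho^i\kappa_i)^\epsilon)M_{i-1}$, and so
\begin{equation}\label{M}
M_v\le\exp\Bigl\{k\sum_{i=1}^v(\rho^i\kappa_i)^\epsilon\Bigr\}.
\end{equation}

Now associate to $\chi\in K^v$ the cell of $(d_1,\dots,d_k)$, where $d_s=\prod_{l:\,\chi_l=s}p_l$. This maps $K^v$ onto $\cL(p_1\cdots p_v)$, whether or not the primes are distinct. If $R(\chi)$ is the number of $\chi'$ with the same cell as $\chi$, then $L(p_1\cdots p_v)=\sum_\chi1/R(\chi)$. For each such $\chi'$ we have $|\Delta_{\{s\}}|<1/3$ for $1\le s\le k$. As $\Delta_U$ is additive in $U$ and $\Delta_K=0$, we get $|\Delta_U|\le k/3$ for all $U$. Hence $\E R(\chi)\le N_v(\pi_0,\chi)$, where $\pi_0$ is the partition into singletons. By the convexity of $1/t$ and of $t^{-1/\epsilon}$, and since $r(\pi_0)=0$,
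\[
\E L(p_1\cdots p_v)\ge\sum_{\chi\in K^v}\frac1{N_v(\pi_0,\chi)}\ge(k+1)^vM_v^{-1/\epsilon}.
\]
The lemma now follows from \eqref{M}.
\end{proof}

\begin{lemma}\label{lower-T}
For $v\ge1$ we have $T_v\gg(k+1)^vv^{-3/2}$.
\end{lemma}

\begin{proof}
Condition on values of $\xi_1,\dots,\xi_v$ for which $\cE=\cE_v(0,0)$ holds. Then $W_v=0$ and $\fa_v=p_1\cdots p_v$ is a product of independent random primes. We list first those coming from $(0,1]$, then those from $(1,2]$, and so on, without sorting within an interval.

If $p_i$ comes from $(j-1,j]$, then $\Prob(p_i=p)\le1/(\alpha p)$, and $\log p_i\gg\rho^j$ by \eqref{size}. So by \eqref{cheb} we may take $\kappa_i\ll\rho^{-j}$. The indices $i$ belonging to this interval are distinct integers not exceeding $j+W_j$. Summing a geometric series for each $j$ gives
\[
\sum_{i=1}^v(\rho^i\kappa_i)^\epsilon\ll Z,\qquad\text{where}\quad Z=\sum_{j=1}^v\rho^{\epsilon W_j}.
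\]
By Lemma \ref{spread} and Jensen's inequality, there is $C=C(k)>0$ such that
\[
T_v\ge(k+1)^v\,\E[e^{-CZ}1_{\cE}]\ge(k+1)^v\,\Prob(\cE)\,e^{-C\,\E[Z\mid\cE]}.
\]
Splitting the walk at time $j$, and using Lemma \ref{walk} and \eqref{conv}, we find that
\[
\E[Z1_{\cE}]=\sum_{j=1}^v\sum_{w\ge0}\rho^{-\epsilon w}F_j(0,w)F_{v-j}(w,0)\ll v^{-3/2}\ll\Prob(\cE).
\]
Thus $\E[Z\mid\cE]\ll1$, and the lemma follows.
\end{proof}

Lemmas \ref{model} and \ref{lower-T} give $S(y^\eta)\gg_\delta(\log y)^{k+1}E(y)$. When $y_k\le y^c$, Lemma \ref{lower-local} now yields the lower bound in Theorem \ref{main}.

\section{Upper bounds}

\begin{lemma}\label{upper-local}
We have
\[
\Hxy\ll_\delta\frac x{y^{\delta/2}}+\frac{xS(2y_k)}{(\log y)^k\log y_k}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of $n>x/y^{\delta/2}$ counted by $\Hxy$. For each $n\in\mathcal H$, fix a factorization $n=d_0d_1\cdots d_k$ with $y_i<d_i\le2y_i$ for $1\le i\le k$. By the hypothesis on $x$, all $k+1$ factors exceed $y^{\delta/2}$. The largest is at least $n^{1/(k+1)}\ge x^{1/(2k+2)}$. Therefore
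\begin{equation}\label{logs}
(\log y)^k\log x\ll_\delta\prod_{i=0}^k\log d_i=\sum_{q_0\mid d_0,\,\dots,\,q_k\mid d_k}\Lambda(q_0)\cdots\Lambda(q_k).
\end{equation}

Given a term of this sum, write $n=mq_0\cdots q_k$, and let $a(m)$ be the largest divisor of $m$ with no prime factor exceeding $2y_k$. The product of the numbers $d_i/q_i$, $1\le i\le k$, divides $a(m)$. So their cell $\bv h$ lies in $\cL(a(m))$, and
\begin{equation}\label{window}
|\log q_i-\log y_i+h_i/3|\le1\qquad(1\le i\le k).
\end{equation}
Sum \eqref{logs} over $n\in\mathcal H$. Since $m,q_0,\dots,q_k$ determine $n$, we obtain
\begin{align*}
|\mathcal H|(\log y)^k\log x
&\ll_\delta\sum_{m\le x}\ \sum_{\bv h\in\cL(a(m))}\ \sum_{\substack{q_1,\dots,q_k\\ \eqref{window}}}\Lambda(q_1)\cdots\Lambda(q_k)\sum_{q_0\le x/(mq_1\cdots q_k)}\Lambda(q_0)\\
&\ll x\sum_{m\le x}\frac{L(a(m))}m,
\end{align*}
by the two bounds in \eqref{cheb}. The last sum is at most
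\[
S(2y_k)\prod_{2y_k<p\le x}\Bigl(1-\frac1p\Bigr)^{-1}\ll S(2y_k)\frac{\log x}{\log y_k}.\qedhere
\]
\end{proof}

\begin{lemma}\label{upper-T}
For $v\ge1$ we have $T_v\ll(k+1)^vv^{-3/2}$.
\end{lemma}

\begin{proof}
Let $0\le j\le v$. By \eqref{size}, H\"older's inequality and the bound $\xi^k\ll1+\binom\xi k$,
\[
(1+\log\fa_j)^k\ll\rho^{jk}\Bigl(1+\sum_{i=1}^j\rho^{i-j}\xi_i\Bigr)^k\ll(k+1)^jY_j,
\quad\text{where}\quad Y_j=1+\sum_{i=1}^j\rho^{i-j}\binom{\xi_i}k.
\]
Since $\Omega(\fa_v/\fa_j)=v-j+W_v-W_j$, the two bounds in \eqref{L} give
\[
L(\fa_v)\ll(k+1)^{v+W_v-W_j}Y_j.
\]
Choose $j$ so that $W_j=u$ is the maximum of $W_0,\dots,W_v$, and write $W_v=u-w$. Then $u,w\ge0$ and $\cE_j(u,0)$ holds. The remaining variables $\xi_{j+1},\dots,\xi_v$ satisfy the conditions defining $\cE_{v-j}(0,w)$. With $\beta=1/((k+1)\alpha)$, a union bound and independence give
\begin{equation}\label{split}
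T_v\ll(k+1)^v\sum_{u,w\ge0}\alpha^u\beta^w\sum_{j=0}^v\E\bigl[Y_j1_{\cE_j(u,0)}\bigr]F_{v-j}(0,w).
\end{equation}

A Poisson variable $\xi$ of mean $1$ satisfies $\E[\binom\xi kf(\xi)]=\E[f(\xi+k)]/k!$ for all $f\ge0$. Moreover, if $i\le j$ and $\cE_j(u,0)$ holds after $\xi_i$ is increased by $k$, then $\cE_j(u,k)$ held before the increase. Hence
\[
\E\bigl[Y_j1_{\cE_j(u,0)}\bigr]\ll F_j(u,0)+F_j(u,k)\ll(u+1)^2(j+1)^{-3/2}.
\]
By Lemma \ref{walk} and \eqref{conv}, the sum over $j$ in \eqref{split} is $\ll(u+1)^2(w+1)v^{-3/2}$. The sums over $u$ and $w$ converge, because $\alpha<1$ and $\beta<1$ by \eqref{alpha}.
\end{proof}

Lemmas \ref{model} and \ref{upper-T} give $S(2y_k)\ll(\log y_k)^{k+1}E(y)$, since $E$ is decreasing. As $y^{-\delta/2}\ll_\delta E(y)$, Lemma \ref{upper-local} yields the upper bound in Theorem \ref{main}.

\section{Estimates from the ballot theorem}\label{ballot}

It remains to prove Lemma \ref{walk}. For integers $m,s\ge1$, let
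\[
G_m(s)=\Prob(W_1,\dots,W_m<0,\ W_m=-s).
\]
We need the classical ballot theorem \cite{Tak}, and we include its usual proof.

\begin{lemma}\label{takacs}
We have $G_m(s)=\frac sm\,\Prob(W_m=-s)$.
\end{lemma}

\begin{proof}
Fix $\xi_1,\dots,\xi_m$ with $W_m=-s$. Extend them periodically to $\mathbb Z$, so that $W_{j+m}=W_j-s$ for all $j$. The cyclic shift $(\xi_{j+1},\dots,\xi_{j+m})$ has a negative walk exactly when $W_l<W_j$ for all $l>j$. The extended walk goes from $+\infty$ to $-\infty$ and descends by at most $1$ at each step. So these $j$ are precisely the times of its last visits to the integers. Lowering the level by $s$ delays the last visit by $m$, and hence there are exactly $s$ such $j$ modulo $m$. All cyclic shifts are equally likely, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{walk}]
The variable $W_m+m$ is Poisson of mean $m$. Thus $\Prob(W_m=0)\asymp m^{-1/2}$ by Stirling's formula, and for $s\le m$,
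\[
\Prob(W_m=-s)=\Prob(W_m=0)\prod_{i=0}^{s-1}\Bigl(1-\frac im\Bigr).
\]
The product is at most $1$, and it is at least $1/2$ if $s^2\le m$. By Lemma \ref{takacs},
\[
G_m(s)\ll sm^{-3/2}\quad\text{always},\qquad G_m(s)\gg sm^{-3/2}\quad\text{if }s^2\le m.
\]
A negative walk must begin with the step $-1$, so $F_v(0,0)=eG_{v+1}(1)\gg(v+1)^{-3/2}$.

For the upper bound, follow a path counted by $G_m(u+1)$ with one counted by $F_v(u,w)$. The combined path stays negative and ends at $-(w+1)$. Therefore
\[
G_m(u+1)F_v(u,w)\le G_{m+v}(w+1)\ll(w+1)(v+1)^{-3/2}.
\]
Taking $m=(u+1)^2$ gives $G_m(u+1)\gg(u+1)^{-2}$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKV} V. I. Afanasyev, C. B\"oinghoff, G. Kersting and V. A. Vatutin, \emph{Limit theorems for weakly subcritical branching processes in random environment}, J. Theoret. Probab. \textbf{25} (2012), 703--732.

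\bibitem{EFG} S. Eberhard, K. Ford and B. Green, \emph{Permutations fixing a $k$-set}, Int. Math. Res. Not. (2016), no. 21, 6713--6731.

\bibitem{EFK} S. Eberhard, K. Ford and D. Koukoulopoulos, \emph{Permutations contained in transitive subgroups}, Discrete Anal. (2016), Paper No. 12.

\bibitem{Er} P. Erd\H os, \emph{An asymptotic inequality in the theory of numbers}, Vestnik Leningrad. Univ. \textbf{15} (1960), no. 13, 41--49.

\bibitem{F1} K. Ford, \emph{The distribution of integers with a divisor in a given interval}, Ann. of Math. (2) \textbf{168} (2008), 367--433.

\bibitem{F2} K. Ford, \emph{Integers with a divisor in $(y,2y]$}, Anatomy of Integers, CRM Proc. Lecture Notes \textbf{46}, Amer. Math. Soc., 2008, 65--80.

\bibitem{FGP} K. Ford, M. R. Gabdullin and K. Pratt, \emph{Integers with many divisors in a dyadic interval}, arXiv:2611.15534.

\bibitem{GS} B. Green and M. Sawhney, \emph{The proportion of permutations fixing a $k$-set}, arXiv:2604.28116.

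\bibitem{HT} R. R. Hall and G. Tenenbaum, \emph{Divisors}, Cambridge Tracts in Mathematics \textbf{90}, Cambridge University Press, 1988.

\bibitem{K1} D. Koukoulopoulos, \emph{Localized factorizations of integers}, Proc. London Math. Soc. (3) \textbf{101} (2010), 392--426. Lemma numbers refer to arXiv:0809.1072.

\bibitem{K2} D. Koukoulopoulos, \emph{On the number of integers in a generalized multiplication table}, J. Reine Angew. Math. \textbf{689} (2014), 33--99.

\bibitem{Tak} L. Tak\'acs, \emph{Combinatorial methods in the theory of stochastic processes}, Wiley, New York, 1967.

\bibitem{Ten} G. Tenenbaum, \emph{Sur la probabilit\'e qu'un entier poss\`ede un diviseur dans un intervalle donn\'e}, Compositio Math. \textbf{51} (1984), 243--263.

\end{thebibliography}

\end{document}
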